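\documentclass[oneside,12pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\O}{\mathscr{O}}
\newcommand{\shE}{\mathscr{E}}
\newcommand{\shL}{\mathscr{L}}
\newcommand{\shP}{\mathscr{P}}
\newcommand{\shT}{\mathscr{T}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Corr}{\operatorname{Corr}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Mor}{\operatorname{Mor}}
\newcommand{\uMor}{\underline{\operatorname{Mor}}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\ab}{{\operatorname{ab}}}
\newcommand{\id}{{\operatorname{id}}}
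\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title{Albanese maps and spaces of morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof for the theorem of Laurent and Schr\"oer on Albanese maps
for proper flat families of algebraic spaces, over an arbitrary base scheme.
The main point is that composition with an Albanese map is an \'etale map between
spaces of morphisms. This reduces the universal property to the duality of abelian
varieties over algebraically closed fields. Existence and equivariance follow,
and so do the group laws on pointed families of para-abelian varieties.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The \emph{Albanese map} of a variety is its universal morphism to a torsor under an
abelian variety. Serre \cite{Serre} constructed it directly from this property, and
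Grothendieck obtained it from the Picard scheme by duality (\cite{FGA}, Theorem 3.3).
For proper schemes over a field that are geometrically reduced and geometrically
connected, it stays universal after any base-change, by work of Grothendieck and
Conrad (\cite{Conrad 2017}, see also the account in \cite{ACV 2022}).
Brochard \cite{Brochard} treated families of algebraic stacks, under properness and
flatness assumptions on $\Pic^\tau$. Laurent and Schr\"oer \cite{LS} proved a theorem
for families of algebraic spaces that needs no such assumptions, and allows reducible
and non-reduced fibers. We know of no other proof in this generality.
The purpose of this note is to give a much shorter one.

Fix a scheme $S$, and a proper flat algebraic space $X$ of finite presentation over $S$
that is cohomologically flat in degree zero and has $h^0(\O_{X_s})=1$ for every $s\in S$.
A \emph{family of para-abelian varieties} is a proper flat $P\ra S$ of finite presentation
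whose fibers can be made into abelian varieties after a field extension.
Following \cite{LS}, we call a morphism $f:X\ra P$ to such a family an \emph{Albanese map}
if, on each fiber, $f^*$ maps $\Pic^\tau_{P_s}$ isomorphically onto the maximal abelian
subvariety of $\Pic^\tau_{X_s}$. We prove the following, which is Theorem 10.2 together
with Corollary 10.3 in loc.\ cit.

\begin{maintheorem}
{\rm (see Thm.\ \ref{main})}
An Albanese map $f:X\ra P$ exists if and only if $\Pic^\tau_{X/S}$ has a family of maximal
abelian subvarieties. Every morphism from $X$ to a family of para-abelian varieties then
factors uniquely over $f$. Each base-change of $f$ is an Albanese map, and each group
action on $X$ induces a unique action on $P$ for which $f$ is equivariant.
\end{maintheorem}

The idea is to compare \emph{spaces of morphisms}. For any family $Q$ of para-abelian
varieties, an Albanese map induces a morphism of algebraic spaces
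$$
\Phi:\uMor(P,Q)\lra\uMor(X,Q),\quad h\longmapsto h\circ f.
$$
The fibers of $Q$ have trivial tangent sheaf. So deformations of morphisms to $Q$ are
governed by $H^0(\O)$, and obstructions by $H^1(\O)$. On fibers, $f^*$ is bijective on $H^0(\O)$.
It is injective on $H^1(\O)$, where it is the tangent map of an embedding of Picard schemes.
Hence \emph{$\Phi$ is \'etale}. Duality for abelian varieties shows that $\Phi$ is
bijective on geometric points. Thus $\Phi$ is an isomorphism, and this is the universal property.

The argument uses group laws only on the geometric fibers of $P$ and $Q$, so no theory of
para-abelian families has to be developed in advance. On the contrary, the group law on a
pointed family results from the universal property, applied to the union of the two axes in
$P\times P$. Several parts of the proof in \cite{LS} thereby become unnecessary: the
representability and separation properties of $\Pic^\tau_{X/S}$, its quotients, the numerical
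sheaf, the analysis of $\Aut_{P/S}$, and the reductions to noetherian and complete local rings.
We also replace the structure theory of algebraic groups in their Sections 6 and 7 by
a brief argument with torsion points. No result of \cite{LS} is used. Besides textbook facts on
abelian varieties and infinitesimal liftings, we rely on the general statements (A)--(G) recalled below.

Some ingredients are old. The obstruction argument is modeled on the lifting of group laws in
\cite{GIT}, Proposition 6.15, and deformation theory was applied to the descent of Albanese maps
over fields in \cite{ACV 2019}, Remark A.17. Descending abelian subvarieties by means of
torsion points is the classical method behind Chow's Theorem (\cite{Conrad 2006}, Section 3,
compare \cite{Yu}); to our recollection it also occurs in \cite{Conrad 2017}.
The construction of $f$ from a Poincar\'e sheaf, followed by descent, goes back to \cite{FGA}
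and is the one used in \cite{LS}. What we add is the \'etaleness of $\Phi$ as a means to pass
from geometric fibers to families.

The text proceeds as follows. Sections \ref{Spaces} and \ref{Duality} recall the foundations,
and Section \ref{Maximal} treats maximal abelian subvarieties. The heart of the proof is
Section \ref{Universal}, on the universal property. Section \ref{Group laws} deals with group laws,
which are needed only for the ``only if'' part. The proof is completed in Section \ref{Existence}.

\section{Algebraic spaces}
\label{Spaces}

We work with algebraic spaces over a scheme $S$, on which nothing is assumed.
Products and morphisms are taken over $S$. Call $X$ \emph{admissible} if $X\ra S$ is proper, flat
and of finite presentation, and if $\O_T$ is the direct image of $\O_{X_T}$ for every $S$-scheme $T$.
This restates the hypothesis in the Introduction. The fibers are then non-empty and connected.
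Moreover, $X$ acquires a section after some fppf covering $S'\ra S$: take an \'etale surjection
$S'\ra X$ from a scheme.

A \emph{family of para-abelian varieties} is an algebraic space $P$, proper, flat and of finite
presentation over $S$, such that each fiber $P_s$ underlies an abelian variety after some extension
of $\kappa(s)$. It is smooth with geometrically connected fibers, hence admissible.
Only finitely many such families occur in any argument. We call a field $k$ over $S$ \emph{large} if
it is algebraically closed and each $P_k$ under consideration underlies an abelian variety.
Any point of $P(k)$ can then serve as the origin. Every field over $S$ has a large extension.

We use four general facts.

\begin{enumerate}
\item[(A)] If $Y$ is proper, flat and of finite presentation, and $Q$ is separated and of finite
presentation, then the functor $\uMor(Y,Q):T\mapsto\Mor_T(Y_T,Q_T)$ is an algebraic space locally
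of finite presentation (\cite{Artin}, Section 6 and \cite{SP}, Tag 0D1C).

\item[(B)] If $Y$ is proper, flat and of finite presentation over a ring $R$, and $\shE$ is locally
free of finite rank, then $\RG(Y,\shE)$ is a perfect complex (\cite{SP}, Tag 0CTM).
By the projection formula, $\RG(Y,\shE)\otimes^L_RM=\RG(Y,\shE\otimes_RM)$ for all $R$-modules $M$.

\item[(C)] Algebraic spaces of finite presentation, and morphisms between them, satisfy effective
descent for fppf coverings (\cite{SP}, Tag 0ADV). Properness and flatness can be checked on such a covering.

\item[(D)] The schematic union of two closed subspaces is their pushout along the intersection,
in the category of algebraic spaces (\cite{SP}, Morphisms of Algebraic Spaces, section on closed
immersions and quasi-coherent sheaves; compare \cite{TT}).
\end{enumerate}

\begin{lemma}
\label{isomorphism}
An \'etale morphism $\Phi:M\ra N$ of algebraic spaces is an isomorphism if $M(k)\ra N(k)$ is
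bijective for all large fields $k$.
\end{lemma}

\begin{proof}
Each point of an algebraic space has a representative with values in a large field.
So both $\Phi$ and its diagonal are surjective. The diagonal is also an open embedding, hence
$\Phi$ is a monomorphism. As an \'etale surjection, it is an epimorphism of sheaves as well.
\end{proof}

\section{Picard functors and duality}
\label{Duality}

Let $X$ be admissible. Write $\Pic_{X/S}$ for the fppf sheaf attached to $T\mapsto\Pic(X_T)$, and
$\Pic^\tau_{X/S}$ for the subsheaf of classes that are numerically trivial on geometric fibers.
Both are contravariant in $X$ and commute with base-change. The following facts are standard.

\begin{enumerate}
\item[(E)] If $x\in X(S)$, then $\Pic_{X/S}(T)$ is the group of isomorphism classes of invertible
sheaves on $X\times T$ that are trivial on $x\times T$, for every algebraic space $T$
(\cite{BLR}, Section 8.1 and \cite{SP}, Tag 0D24).

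\item[(F)] Over a field, $\Pic_{X/k}$ is a commutative group scheme locally of finite type
(\cite{Artin}, Theorem 7.3 and Lemma 4.2). Its Lie algebra is $H^1(X,\O_X)$, functorially in $X$.
Since degrees on curves are locally constant in families, $\Pic^\tau_{X/k}$ is an open subgroup scheme.

\item[(G)] A \emph{family of abelian varieties}, that is, a smooth proper group space $A$ with
connected fibers, is an abelian scheme. The dual $A^\vee=\Pic^\tau_{A/S}$ is an abelian scheme,
open in the algebraic space $\Pic_{A/S}$. The Poincar\'e sheaf on $A\times A^\vee$ yields an
isomorphism $A\ra A^{\vee\vee}$ (\cite{FC}, Chapter I, Section 1 and \cite{Mumford}, Section 13).
\end{enumerate}

A space is \emph{pointed} if it comes with a section over $S$; groups are pointed by zero.
We write $\Mor_*$ for the set of morphisms respecting these sections.

\begin{proposition}
\label{duality}
Let $X$ be admissible and pointed, and $P$ be a family of abelian varieties. Then $g\mapsto g^*$ is a
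bijection from $\Mor_*(X,P)$ to the set of homomorphisms $P^\vee\ra\Pic_{X/S}$.
\end{proposition}

\begin{proof}
Let $x$ be the given section, and $\Corr(X,P^\vee)$ be the set of isomorphism classes of invertible
sheaves on $X\times P^\vee$ that are trivial on both $x\times P^\vee$ and $X\times 0$. We have bijections
$$
\Mor_*(X,P)=\Mor_*(X,\Pic_{P^\vee/S})=\Corr(X,P^\vee)=\Mor_*(P^\vee,\Pic_{X/S}).
$$
The first comes from (G): since $X$ has connected fibers, a pointed morphism to $\Pic_{P^\vee/S}$
lands in the open subspace $P^{\vee\vee}=P$. The other two come from (E).
They send $g$ to the pullback $(g\times\id)^*\shP$ of the Poincar\'e sheaf, and this sheaf to $g^*$.
So each pointed morphism $P^\vee\ra\Pic_{X/S}$ equals $g^*$ for exactly one $g$.
Finally, each $g^*$ is a homomorphism, and each homomorphism is pointed.
\end{proof}

\section{Maximal abelian subvarieties}
\label{Maximal}

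Let $G$ be a commutative group scheme locally of finite type over a field $k$.
The image of an abelian variety under a homomorphism to $G$ is an abelian subvariety.
In particular, the sum of two abelian subvarieties is another one. So an abelian subvariety of
largest dimension contains all others. This is the \emph{maximal abelian subvariety} $G_\ab$.
It is connected, hence the same for $\Pic_{X/k}$ and $\Pic^\tau_{X/k}$.

\begin{proposition}
\label{field extension}
We have $(G_\ab)_K=(G_K)_\ab$ for every field extension $k\subset K$.
\end{proposition}

\begin{proof}
Comparing both fields with an algebraic closure of $K$, we may assume that $K$ is algebraically closed.
Set $B=(G_K)_\ab$. Suppose $B=Z_K$ for some intermediate field $L$ and some closed subscheme
$Z\subset G_L$. By faithfully flat descent, $Z$ is an abelian subvariety that contains all others,
so $Z=(G_L)_\ab$. We thus have to find such a $Z$ for $L=k$.

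First let $L\subset K$ be the separable closure of $k$. Fix a prime $\ell$ invertible in $k$, and let
$\Sigma\subset B(K)$ be the group of points of $\ell$-power order. It is Zariski dense in $B$:
if its closure has dimension $d$ and $c$ components, then counting $\ell^n$-torsion gives
$\ell^{2n\dim B}\leq c\,\ell^{2nd}$ for all $n$. The kernels $G[\ell^n]$ have zero Lie algebra,
so they are \'etale over $k$, and thus $\Sigma\subset G(L)$.

Let $Z\subset G_L$ be the reduced closure of $\Sigma$. On an affine open set $U$, its ideal is the kernel
of the evaluation map $\Gamma(U,\O_U)\ra\prod_{\Sigma\cap U}L$. The map $(\prod L)\otimes_LK\ra\prod K$ is
injective, so $Z_K$ is the reduced closure of $\Sigma$ in $G_K$, which is $B$. Hence $Z=(G_L)_\ab$.
In particular $Z$ is stable under $\Gal(L/k)$, and therefore descends to a closed subscheme of $G$.
\end{proof}

Now return to an admissible space $X$ over $S$. The next two notions are taken from \cite{LS},
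Definitions 8.1 and 10.1.

\begin{definition}
\label{definitions}
A \emph{family of maximal abelian subvarieties} for $\Pic^\tau_{X/S}$ is a homomorphism
$i:A\ra\Pic^\tau_{X/S}$ from a family of abelian varieties that induces an isomorphism
$A_s\ra(\Pic_{X_s/\kappa(s)})_\ab$ for every $s\in S$.
An \emph{Albanese map} is a morphism $f:X\ra P$ to a family of para-abelian varieties such that $f^*$
induces an isomorphism $\Pic^\tau_{P_s/\kappa(s)}\ra(\Pic_{X_s/\kappa(s)})_\ab$ for every $s\in S$.
\end{definition}

\begin{corollary}
\label{base-change}
The fiberwise conditions in Definition \ref{definitions} are preserved by every base-change $S'\ra S$.
They can be checked after a surjective base-change, or over large fields.
\end{corollary}

\begin{proof}
By the Proposition and faithful flatness, each condition holds over $\kappa(s)$ if and only if it holds
over any given extension field.
\end{proof}

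\section{The universal property}
\label{Universal}

In this section, $Q$ denotes a family of para-abelian varieties over $S$.
The following statement carries us from fields to arbitrary base schemes.

\begin{proposition}
\label{etale}
Let $f:X\ra Y$ be a morphism of admissible spaces such that $H^1(Y_s,\O_{Y_s})\ra H^1(X_s,\O_{X_s})$
is injective for all $s\in S$. Then the morphism
$$
\Phi:\uMor(Y,Q)\lra\uMor(X,Q),\quad h\longmapsto h\circ f
$$
is \'etale.
\end{proposition}

\begin{proof}
By (A), the morphism $\Phi$ is locally of finite presentation, so it suffices to show that it is
formally \'etale. Let $R'$ be a ring over $S$, and $R=R'/I$ with $I^2=0$. Suppose we are given
$h:Y_R\ra Q$ and an extension $g':X_{R'}\ra Q$ of $h\circ f$. We must show that $h$ has exactly one
extension $h':Y_{R'}\ra Q$ with $h'\circ f=g'$.

Let $\shE$ be the pullback under $h$ of the tangent sheaf of $Q$ over $S$. We claim that for every
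$R$-module $M$, the map
\begin{equation}
\label{comparison}
f^*:H^i(Y_R,\shE\otimes_RM)\lra H^i(X_R,f^*\shE\otimes_RM)
\end{equation}
is bijective for $i=0$ and injective for $i=1$. Let $C$ be the cone of
$\RG(Y_R,\shE)\ra\RG(X_R,f^*\shE)$. By (B) it is perfect, and the claim for $M$ means that
$H^i(C\otimes^L_RM)=0$ for $i\leq 0$. This holds if $M=k$ is a large field over $R$. Indeed, $\shE_k$ is
then free because $Q_k$ is an abelian variety, and $f^*$ is bijective on $H^0(\O)=k$ and injective on
$H^1(\O)$. Hence it holds for all residue fields of $R$. Over each local ring of $R$, represent $C$ by a
bounded complex of finite free modules whose differentials vanish modulo the maximal ideal.
Its terms in degrees $i\leq 0$ must be zero. This proves the claim for all $M$.

Since $Q$ is smooth and $Y$ is flat, the local extensions of $h$ to $Y_{R'}$ form a torsor $\shT_Y$ under
$\shE\otimes_RI$ on the \'etale site of $Y_R$ (\cite{SGA1}, Expos\'e III, Section 5).
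Likewise, the local extensions of $h\circ f$ form a torsor $\shT_X$ under $f^*\shE\otimes_RI$.
Composition with $f$ is an equivariant map $\shT_Y\ra f_*\shT_X$. So for $M=I$ and $i=1$, the map
\eqref{comparison} sends the class of $\shT_Y$ to the class of $\shT_X$. The latter is zero, because
$g'$ is a global section. By injectivity, $\shT_Y$ has a global section as well. Now
$$
\Gamma(Y_R,\shT_Y)\lra\Gamma(X_R,\shT_X),\quad h'\longmapsto h'\circ f
$$
is a map of non-empty principal homogeneous sets, equivariant for the isomorphism \eqref{comparison}
with $i=0$. It is therefore bijective, and $g'$ has exactly one preimage.
\end{proof}

\begin{theorem}
\label{universal}
Let $X$ be admissible and $f:X\ra P$ be an Albanese map. Then $\Phi:\uMor(P,Q)\ra\uMor(X,Q)$ is an
isomorphism. In particular, each $g:X\ra Q$ equals $h\circ f$ for a unique $h:P\ra Q$.
\end{theorem}

\begin{proof}
For each $s\in S$, the map $f^*$ embeds $\Pic^\tau_{P_s/\kappa(s)}$ into $\Pic_{X_s/\kappa(s)}$.
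Passing to Lie algebras, we see from (F) that $H^1(P_s,\O_{P_s})\ra H^1(X_s,\O_{X_s})$ is injective.
So $\Phi$ is \'etale by Proposition \ref{etale}.

In view of Lemma \ref{isomorphism} and Corollary \ref{base-change}, it remains to prove the last
assertion when $S$ is the spectrum of a large field $k$. Given $g$, choose $x\in X(k)$, and regard $P$ and
$Q$ as abelian varieties with origins $f(x)$ and $g(x)$. Any $h$ with $h\circ f=g$ is pointed.
By Proposition \ref{duality}, the pointed morphisms $h:P\ra Q$ correspond bijectively to the homomorphisms
$h^*:Q^\vee\ra P^\vee$, and $h\circ f=g$ holds if and only if $f^*\circ h^*=g^*$.
The image of $g^*:Q^\vee\ra\Pic_{X/k}$ is an abelian subvariety, so it lies in $(\Pic_{X/k})_\ab$.
Since $f^*:P^\vee\ra(\Pic_{X/k})_\ab$ is an isomorphism, the equation has exactly one solution $h^*$.
\end{proof}

Applying the Theorem in both directions, we get:

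\begin{corollary}
\label{unique}
For two Albanese maps $f_1:X\ra P_1$ and $f_2:X\ra P_2$, there is a unique $h:P_1\ra P_2$ with
$h\circ f_1=f_2$, and it is an isomorphism.
\end{corollary}

\section{Group laws}
\label{Group laws}

Let $P$ be a family of para-abelian varieties over $S$. The next result is known from \cite{GIT},
Theorem 6.14 in the projective case, and from \cite{LS}, Proposition 4.3 in general.
Here we deduce it from the universal property.

\begin{proposition}
\label{group law}
Each $e\in P(S)$ is the zero section for a group law that makes $P$ a family of abelian varieties.
\end{proposition}

\begin{proof}
Let $j:W\ra P\times P$ be the inclusion of the schematic union of the axes $P\times e$ and $e\times P$.
The axes are smooth and meet transversally, so the ideal of $W$ is the product of their ideals, and $W$ is
of finite presentation. In the exact sequence
\begin{equation}
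\label{axes}
0\lra\O_W\lra\O_{P\times e}\oplus\O_{e\times P}\lra\O_{e\times e}\lra 0,
\end{equation}
the last two terms are flat over $S$. So $W$ is flat, and the sequence stays exact after base-change.
Taking direct images, we see that $W$ is admissible.

\emph{The inclusion $j$ is an Albanese map.} We may check this over a large field $k$, where $P$ is an
abelian variety with origin $e$. Restriction to the axes gives a homomorphism
$r:\Pic_{W/k}\ra\Pic_{P/k}\times\Pic_{P/k}$. Suppose that an invertible sheaf $\shL$ on $W_T$ is trivial
on both axes. After rescaling by a unit on $T$, the two trivializations agree on $e\times e$, so they glue
by \eqref{axes}. Thus $r$ is a monomorphism, by (E). On the other hand, $r\circ j^*$ induces the usual
isomorphism $(P\times P)^\vee\ra P^\vee\times P^\vee$. Since $r$ maps the identity component $\Pic^0_{W/k}$ into
$P^\vee\times P^\vee$, it follows that $j^*:(P\times P)^\vee\ra\Pic^0_{W/k}$ is an isomorphism.
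So $\Pic^0_{W/k}$ is an abelian subvariety, necessarily the maximal one.

By (D), the identity maps of the two axes glue to a morphism $W\ra P$. Theorem \ref{universal} extends it
to a product $P\times P\ra P$, $(y,z)\mapsto yz$ with neutral element $e$. The same two statements show,
for every $S$-scheme $T$, that a morphism $(P\times P)_T\ra P_T$ is determined by its restrictions to the axes.
For $a\in P(T)$, the morphisms sending $(y,z)$ to $(ay)z$ and to $a(yz)$ agree on the axes.
So the product is associative. For the same reason, over a large field it is the group law of the abelian
variety with origin $e$.

Consequently $y\mapsto ay$ is a translation over each large field, and thus an Albanese map
$P_T\ra P_T$. The identity is another one, so $y\mapsto ay$ is an isomorphism by Corollary \ref{unique}.
Hence the monoids $P(T)$ are groups.
\end{proof}

\begin{corollary}
\label{dual family}
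The sheaf $\Pic^\tau_{P/S}$ is a family of abelian varieties.
\end{corollary}

\begin{proof}
By (C) we may pass to an fppf covering of $S$, and assume that $P$ has a section.
Now apply the Proposition and (G).
\end{proof}

\section{Existence and equivariance}
\label{Existence}

Let $X$ be an admissible algebraic space over $S$. We now assemble the theorem of Laurent and Schr\"oer.

\begin{theorem}
\label{main}
There is an Albanese map $f:X\ra P$ if and only if $\Pic^\tau_{X/S}$ has a family of maximal abelian
subvarieties. Every Albanese map has the following properties:
\begin{enumerate}
\item[(i)] Each morphism from $X$ to a family of para-abelian varieties factors uniquely over $f$.
In particular, $f$ is unique up to unique isomorphism.
\item[(ii)] For each $S$-scheme $T$, the base-change $f_T:X_T\ra P_T$ is an Albanese map.
\item[(iii)] If a group-valued functor $H$ acts on $X$, for example a group space or $\Aut_{X/S}$, then
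there is a unique action of $H$ on $P$ for which $f$ is equivariant.
\end{enumerate}
\end{theorem}

Over a field, $(\Pic_{X/k})_\ab$ itself is the required family. So the Theorem contains:

\begin{corollary}
Every proper algebraic space $X$ over a field with $h^0(\O_X)=1$ has an Albanese map, and it satisfies
{\rm (i)--(iii)}.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{main}]
\textbf{Step 1:} \emph{The three properties.}
Property (i) is Theorem \ref{universal} with Corollary \ref{unique}, and (ii) is Corollary \ref{base-change}.
By (i) and (ii), each $\sigma\in H(T)$ determines a unique $\sigma_*:P_T\ra P_T$ with
$\sigma_*\circ f_T=f_T\circ\sigma$. By uniqueness, $\sigma\mapsto\sigma_*$ is compatible with products,
identities and base-change. This gives (iii).

\medskip
\textbf{Step 2:} \emph{The condition is necessary.}
If $f:X\ra P$ is an Albanese map, then $f^*:\Pic^\tau_{P/S}\ra\Pic^\tau_{X/S}$ is a family of maximal abelian
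subvarieties, by Corollary \ref{dual family}.

\medskip
\textbf{Step 3:} \emph{The condition is sufficient.}
Let $i:A\ra\Pic^\tau_{X/S}$ be a family of maximal abelian subvarieties. If $X$ has a section, set $P=A^\vee$,
so that $P^\vee=A$. Proposition \ref{duality} gives a morphism $f:X\ra P$ with $f^*=i$, and this is an
Albanese map by definition.

In general, choose an fppf covering $S'\ra S$ over which $X$ has a section. By Corollary \ref{base-change} and
the case just treated, there is an Albanese map $f':X_{S'}\ra P'$. Its two pullbacks to $S'\times S'$ are
Albanese maps for the same space. By Corollary \ref{unique} they are related by a unique isomorphism, and
uniqueness over $S'\times S'\times S'$ gives the cocycle condition. According to (C), the pair $(P',f')$ descends
to some $f:X\ra P$, with $P$ proper, flat and of finite presentation over $S$. Each fiber of $P$ becomes a fiber
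of $P'$ after a field extension, so $P$ is a family of para-abelian varieties. By Corollary \ref{base-change},
the morphism $f$ is an Albanese map.
\end{proof}

\end{document}
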